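# The optimal logarithmic rate in the invariance principle for the drift on Galois covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astudillo Hernandez and Stadlbauer approximate a Poincaré-series distance along the geodesic flow on a Galois cover by a Brownian motion, with error $o(s^{1/4+\varepsilon})$. We obtain the error $O(\log s)$ and show that it is optimal. We also treat the true distance without assuming strong hyperbolicity, all Hölder equilibrium states, and relatively hyperbolic deck groups. The main tool is a Komlós–Major–Tusnády theorem for almost additive functionals, which assumes no decay of dependence.

## 1. Introduction

Let $X$ be a proper CAT($-1$) space, and let $\Gamma$ be a non-elementary convex-cocompact group of isometries acting freely, with critical exponent $\delta_\Gamma$. Let $N$ be a normal subgroup, and put $G=\Gamma/N$ and $Y=X/N$. Write $\mathcal G_\Gamma$ for the space of parametrized geodesics of $X$ with both endpoints in the limit set of $\Gamma$. Besides the metric $d_Y$, we consider
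$$d_Y^*(x,y)=-\log\sum_{n\in N}e^{-\delta_\Gamma d_X(\tilde x,n\tilde y)},$$
where $\tilde x,\tilde y$ are lifts of $x,y$.

### Previous results

Let $G$ be non-elementary and word-hyperbolic. Astudillo Hernandez and Stadlbauer [AS, Theorem A] prove that, for the Bowen–Margulis–Sullivan measure,
$$d_Y^*(o,v(s))=\ell s+\sigma B_s+o(s^{1/4+\varepsilon})\quad\text{a.s.}$$
They obtain this for $d_Y$ only under an additional assumption of strong hyperbolicity.

For sums of i.i.d. variables with an exponential moment, the optimal error is $O(\log n)$, by [KMT] in dimension one and by [Za] in general. Merlevède and Rio [MR] reach this rate for bounded additive functionals of geometrically ergodic Harris chains. For Hölder observables of hyperbolic systems, and for bounded observables with exponentially decaying coupling coefficients, the best general rate I know is $O(\log^2n)$; see [CDKM] and [CDM, Theorem 1], which build on [BLW].

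These results do not cover $d_Y$ or general word metrics, whose Busemann functions need not be Hölder functions on the Gromov boundary. For such metrics and for quasimorphisms, central limit theorems and related limit laws are known [BH, BQ, MS, Cho, CRH]. I know of no polylogarithmic strong approximation in that generality.

### New results

Fix a finite symmetric generating set of $G$, with word length $|\cdot|$, and fix $\vartheta\in(0,1)$. The *Floyd metric* $d_F$ is the path metric in which an edge $\{g,h\}$ of the Cayley graph has length $\vartheta^{\min(|g|,|h|)}$. Its completion $G\cup\partial G$ is compact, and $G$ acts on it by homeomorphisms. We call $G$ a *Floyd group* if $\partial G$ is infinite for some such choice. Non-elementary hyperbolic and relatively hyperbolic groups are Floyd groups [Ge].

**Theorem 1.** *Suppose that $N\ne1$ and that $G$ is a Floyd group. Let $m$ be the equilibrium state of a Hölder potential on $\mathcal G_\Gamma/\Gamma$, for example the Bowen–Margulis–Sullivan measure. Let $\mathsf d$ be either $d_Y$ or $d_Y^*$. Then there are $\ell,\sigma>0$ with the following property.*

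*Let $o\in Y$, and let $v\in\mathcal G_\Gamma/N$ be a random geodesic whose law is absolutely continuous with respect to the lift of $m$. On an extension of the probability space there is a standard Brownian motion $B$ such that*
$$\mathsf d(o,v(s))=\ell s+\sigma B_s+O(\log s)\quad\text{a.s.}$$
*The rate is optimal: for every coupling with a standard Brownian motion,*
$$\limsup_{s\to\infty}\frac{|\mathsf d(o,v(s))-\ell s-\sigma B_s|}{\log s}>0\quad\text{a.s.}$$

The condition $N\neq1$ is necessary, since otherwise $d_Y(o,v(s))=s+O(1)$. It is implied by the transitivity assumed in [AS, Theorem 5.1].

A function $Q$ from finite words to $\mathbb R^d$ is *almost additive with defect $D$* if $|Q(uv)-Q(u)-Q(v)|\le D$ for all words $u,v$.

**Theorem 2.** *Let $(\omega_i)$ be i.i.d. letters in a standard Borel space. Let $Q$ be measurable and almost additive, and put $Q_n=Q(\omega_1\cdots\omega_n)$. Suppose that $|Q_1|$ has an exponential moment. Then there are $\ell\in\mathbb R^d$ and, on an extension, a centred Brownian motion $B$ with some covariance matrix $V$ such that*
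$$Q_n=n\ell+B_n+O(\log n)\quad\text{a.s.}$$
*If $u\in\ker V$, then $u\cdot(Q_n-n\ell)$ is a.s. bounded by a deterministic constant.*

For example, Theorem 2 applies to every quasimorphism along every finitely supported random walk on any group.

**Corollary 3.** *Let $\nu$ be a Hölder equilibrium state on an irreducible subshift of finite type, and let $G$ be a Floyd group with any word metric. Each of the following processes equals $n\ell+B_n+O(\log n)$ a.s., for a suitable drift $\ell$ and a possibly degenerate Brownian motion $B$.*

1. *The Birkhoff sums of an $\mathbb R^d$-valued Hölder function, under $\nu$.*
2. *The word length $|\gamma(x_0)\cdots\gamma(x_{n-1})|$ under $\nu$, where $\gamma$ maps the alphabet to $G$ and defines a topologically transitive skew product. Here drift and variance are positive.*
3. *The word length of a random walk on $G$ whose step law has an exponential moment and whose support generates $G$.*

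Part 1 improves $O(\log^2 n)$ to $O(\log n)$. Part 2 is a word-metric version of [AS, Theorem C], with logarithmic error.

Sections 2 and 3 prove Theorem 2. Sections 4 to 6 deduce the other statements by a renewal construction.

Throughout, $C$ and $c$ are positive constants that may change from line to line. Constants in almost sure asymptotic statements may be random. Couplings are combined by the usual gluing lemma.

## 2. Moments of almost additive functionals

### 2.1. Normalization

Index the letters by $\mathbb Z$. For an interval $I$ of integers, let $Q(I)$ be the value of $Q$ on the letters in $I$, and let $\mathcal F_I$ be the $\sigma$-field they generate. The sequence $\mathbb EQ_n$ is almost additive, so $\mathbb EQ_n=n\ell+O(1)$. Subtracting means, we may assume $\mathbb EQ(I)=0$.

Let $Q^\circ(I)$ be the weak $L^2$ limit, along a fixed free ultrafilter, of
$$n^{-2}\sum_{n<a,b\le2n}\mathbb E\big[Q((-a,b])\mid\mathcal F_I\big].$$
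For large $n$, each conditional expectation differs from $Q(I)$ by at most twice the defect. Hence $Q^\circ-Q$ is uniformly bounded. A unit shift changes only $O(n)$ of the $n^2$ terms, so $Q^\circ$ is translation covariant. Replacing $Q$ by $Q^\circ$ and enlarging $D$, we may assume that the defect is a.s. at most $D$ and that
$$\mathbb E[Q(J)\mid\mathcal F_I]=Q(I)\quad\text{for }I\subset J,\qquad Q(\emptyset)=0.\tag{1}$$

For adjacent intervals $I,J$, the variable $\Psi=Q(I\cup J)-Q(I)-Q(J)$ now has conditional mean zero given $\mathcal F_I$, and also given $\mathcal F_J$. Thus $V_n=\operatorname{Cov}Q_n$ satisfies $0\le V_{m+n}-V_m-V_n\le D^2\mathrm{Id}$. So $V=\lim V_n/n$ exists, and
$$nV-D^2\mathrm{Id}\le V_n\le nV.\tag{2}$$
In particular, the normalized $Q$ takes values in the range of $V$. This proves the last assertion of Theorem 2. We may now assume $V=\mathrm{Id}$.

### 2.2. The third moment

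Dyadic splitting easily bounds the third moment by $O(n\log n)$. The optimal rate requires removing this logarithm, which we do with Riesz products.

**Lemma 4.** *Under (1), $|\mathbb EQ_n^{\otimes3}|\le Cn$.*

*Proof.* By polarization, we may assume that $Q$ is scalar. If $\phi\in L^2$ depends only on the coordinates in a finite interval $I$, put $\Lambda(\phi)=\mathbb E[\phi\,Q(I)]$. By (1), this does not depend on $I$, and it is translation invariant.

Let $\Pi_t=(1-\mathbb E_{\le t})(1-\mathbb E_{>t})$, where $\mathbb E_{\le t}$ and $\mathbb E_{>t}$ condition on the indicated coordinates. In the orthogonal Hoeffding decomposition of $L^2$, indexed by finite subsets of $\mathbb Z$, the projection $\Pi_t$ keeps the sets meeting both $(-\infty,t]$ and $(t,\infty)$. By (1), $\Pi_tQ(I)$ is the defect at the cut $t$. Therefore
$$|\Lambda(\Pi_t\phi)|\le D\|\phi\|_1.\tag{3}$$

For $k,j\ge0$, let $\beta(k,j)$ be the supremum of $|\Lambda(\Pi_t\phi)|$ over the following data:

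- intervals $H\subset I$ with $|I|\le2^k$ and $|H|\ge2^{k-j}$, and a point $t\in H$;
- a function $\phi$ of the coordinates in $I\setminus H$, with $\|\phi\|_2\le1$.

We call $H$ the hole and $I\setminus H$ the shell. The function $\Pi_t\phi$ is the same for all $t\in H$, and we write it as $\Pi\phi$. By (3), $\beta\le D$. We claim that
$$\sum_k\beta(k,j)\le C(j+1).\tag{4}$$

Fix $n$ and put $S(j)=\sum_{k\le n}\beta(k,j)$. Let $b=256$ and $p=j+10$. For each $k\in[p,n]$, choose data with
$$\mathbb E\phi_k=0,\qquad\phi_k\ge-1,\qquad|\Lambda(\Pi\phi_k)|\ge\beta(k,j)/3.$$
To do so, take a nearly optimal $\phi$ and use one of the two functions $\phi^\pm-\mathbb E\phi^\pm$. Divide these indices $k$ into $2p$ classes, according to $k\bmod p$ and the sign of $\Lambda(\Pi\phi_k)$.

Fix a class $k_0>k_1>\dots>k_q$. We build a $b$-ary tree whose vertices $u$ at depth $i$ carry translates $(I_u,H_u,\phi_u)$ of the data for $k_i$. Inside $H_u$, take three consecutive intervals $H_u^-,H_u^0,H_u^+$ of length $2^{k_i-j-2}$. Place the intervals of the $b$ children disjointly in $H_u^0$. They fit because $k_{i+1}\le k_i-p$. Use the same arrangement at all vertices of a given depth. The shells are pairwise disjoint, so the $\phi_u$ are independent.

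For a leaf $v$, the product $\prod_u(1+\phi_u)$ over the path from the root to $v$ is nonnegative and has mean one. Apply (3) to it with $t\in H_v$, expand the product, and average over $v$. This gives
$$\Big|\sum_{\mathbf c}b^{-\operatorname{depth}(\mathbf c)}\Lambda(\Pi\phi_{\mathbf c})\Big|\le D.\tag{5}$$
Here $\mathbf c$ runs over nonempty sets of vertices totally ordered by ancestry, and $\phi_{\mathbf c}=\prod_{u\in\mathbf c}\phi_u$. Both the depth and the cut refer to the lowest vertex of $\mathbf c$.

By translation invariance, the chains whose top vertex has depth $i$ contribute $\Lambda(\Pi\phi_{k_i})+\Lambda(F_i)$, where
$$F_i=\sum_{\mathbf c}b^{-l(\mathbf c)}\Pi\phi_{\mathbf c}.$$
This sum is over chains with a fixed top vertex $u$ of depth $i$ and with lowest vertex at depth $i+l(\mathbf c)>i$. The Hoeffding components of $\phi_{\mathbf c}$ meet exactly the shells of the vertices of $\mathbf c$. So the summands are orthogonal, and
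$$\|F_i\|_2^2\le\sum_{l\ge1}b^l\,2^{l-1}\,b^{-2l}=\frac1{b-2}.$$

The function $F_i$ does not depend on the coordinates in $H_u^\pm$. Each of its components meets both $H_u^0$ and the shell of $u$. Hence, for $t^\pm\in H_u^\pm$,
$$F_i=\Pi_{t^-}F_i+\Pi_{t^+}(1-\Pi_{t^-})F_i,$$
and so $|\Lambda(F_i)|\le2(b-2)^{-1/2}\beta(k_i,j+2)$. Now (5) gives
$$\sum_i\beta(k_i,j)\le3D+\tfrac12\sum_i\beta(k_i,j+2).$$
Summing over the classes and adding the indices $k<p$, we get $S(j)\le7pD+\frac12S(j+2)$. Since $S\le(n+1)D$, iteration proves (4).

Put $\kappa(n)=\mathbb EQ_n^3$. Let $A=Q((-m,0])$ and $A'=Q((0,n])$, and let $\Psi$ be the defect between these intervals. Since $\mathbb E[A^2\Psi]=\mathbb E[A'^2\Psi]=0$,
$$\kappa(m+n)=\kappa(m)+\kappa(n)+6\,\mathbb E[AA'\Psi]+O(\sqrt{m+n}).\tag{6}$$

Take $m=n=2^k$ and $A_j=Q((2^{k-j},2^{k-j+1}])$. Then $\|A'-\sum_{j=1}^kA_j\|_2\le C(k+1)$. The function $AA_j$ has the hole $(0,2^{k-j}]$ and is fixed by $\Pi_t$ for $0\le t\le2^{k-j}$. Thus
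$$|\mathbb E[AA_j\Psi]|=|\Lambda(AA_j)|\le C2^{k-j/2}\beta(k+1,j+1).$$
Consequently,
$$\Big|\frac{\kappa(2^{k+1})}{2^{k+1}}-\frac{\kappa(2^k)}{2^k}\Big|\le C\sum_{j\ge1}2^{-j/2}\beta(k+1,j+1)+C(k+1)2^{-k/2}.$$
By (4), the right side is summable in $k$, so $|\kappa(2^k)|\le C2^k$. Finally, (6) gives $|\kappa(m+n)-\kappa(m)-\kappa(n)|\le C(m+n)$. The binary expansion of $n$ completes the proof. ∎

## 3. Proof of Theorem 2

We use a dyadic induction, in the spirit of [KMT] and [Cha]. At each step we join two blocks across one fresh letter. The Gaussian variable attached to that letter absorbs a bounded part of the endpoint errors of both blocks.

### 3.1. Two Gaussian tools

Let $\mu_0$ be the standard Gaussian measure on a Euclidean space, and let $P_t$ be the Ornstein–Uhlenbeck semigroup. For bounded measurable $u$, put $\mathcal Tu=\int_0^\infty\nabla P_tu\,dt$. Mehler's formula gives $|\nabla P_tu|\le(e^{2t}-1)^{-1/2}\|u\|_\infty$. Hence, in every dimension,
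$$|\mathcal Tu|\le2\|u\|_\infty,\qquad\int\mathcal Tu\cdot\nabla F\,d\mu_0=\operatorname{Cov}_{\mu_0}(u,F),\tag{7}$$
for $F$ a polynomial or a function in $C_c^\infty$. If $u=\sum u_j$ is the Hermite expansion, then $\mathcal Tu=\sum_{j\ge1}\nabla u_j/j$.

The second tool is Moser's interpolation of densities.

**Lemma 5.** *Let $\mu=f\mu_0$ be a probability measure with $f\ge\frac12$. Let $\mathcal K$ be a compact convex set containing $0$. Suppose that a measurable $\mathcal K$-valued field $W$ satisfies*
$$\int F\,d(\mu-\mu_0)=\int W\cdot\nabla F\,d\mu_0\qquad\text{for all }F\in C_c^\infty.$$
*Then there are random vectors $U\sim\mu$ and $U'\sim\mu_0$ with $U-U'\in2\mathcal K$ a.s.*

*Proof.* The measures $(1-t+tf)\mu_0$, for $0\le t\le1$, solve the continuity equation with velocity $W/(1-t+tf)\in2\mathcal K$. By the superposition principle [AGS, Theorem 8.2.1], they are the marginals of a random absolutely continuous integral curve of this velocity field. Take its two endpoints. ∎

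### 3.2. Absorbing errors

For $\mathbf v\in(\mathbb R^d)^n$, write $\mathsf s(\mathbf v)=\sum_i v_i$ and $\|\mathbf v\|_*=\max_j|v_1+\dots+v_j|$.

Put $\alpha=1/100$. Fix a smooth compactly supported $\chi:\mathbb R^d\to[0,1]$ with $\mu_0(\chi\ne1)\le\alpha^2/2$. In Lemma 6 and in the induction that follows it, constants depend only on $d$ and $\chi$.

**Lemma 6.** *Let $K>0$ be sufficiently small, and let $m\ge1$. Let $(\mathbf U_1,e_1)$, $\xi$ and $(\mathbf U_2,e_2)$ be independent. Assume that $\mathbf U_i\in(\mathbb R^d)^m$ and $\xi\in\mathbb R^d$ are standard Gaussian, and that $e_i\in\mathbb R^d$ satisfies $|e_i|\le K$. Put*
$$\mathbf U=(\mathbf U_1,\xi,\mathbf U_2),\quad Z_i=\frac{\mathsf s(\mathbf U_i)}{\sqrt m},\quad Z=\frac{Z_1+Z_2}{\sqrt2},\quad e=\chi(Z_2)e_1+\chi(Z_1)e_2.$$
*There are a function $r:\mathbb R^d\to\mathbb R^d$ and, on an extension, a standard Gaussian $\mathbf U'\in(\mathbb R^d)^{2m+1}$ such that:*

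*(a) $\|r\|_\infty\le C\max_i\|e_i\|_3$.*

*(b) $\|r(Z)\|_2$ is the supremum of $\mathbb E[e\cdot\nabla p(Z)]$ over polynomials $p$ with $\|\nabla p(Z)\|_2\le1$.*

*(c) Almost surely, $\|\mathbf U'-\mathbf U\|_*\le CK$ and*
$$\big|\mathsf s(\mathbf U')-\mathsf s(\mathbf U)-\chi(\xi)(e-r(Z))\big|\le CK^2.$$

*Proof.* Let $\psi(z)=z\chi(z)-\nabla\chi(z)$, and set
$$A=e_1\cdot\psi(Z_2)+e_2\cdot\psi(Z_1),\qquad a(Z)=\mathbb E[A\mid Z],\qquad r=\sqrt2\,\mathcal Ta.$$
Then $\mathbb EA=0$. Since $\psi$ is bounded and compactly supported, Bayes' formula and Hölder's inequality give
$$\mathbb E\big[|e_1||\psi(Z_2)|\ \big|\ Z=z\big]\le Ce^{|z|^2/2}\,\mathbb E\big[|e_1|;\ |Z_1-\sqrt2z|\le C\big]\le C\|e_1\|_3.$$
The last step uses $\mathbb P(|Z_1-\sqrt2z|\le C)^{2/3}\le Ce^{-|z|^2/2}$. The term with $e_2$ is symmetric, so (7) gives (a).

For a polynomial $p$, Gaussian integration by parts and (7) give
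$$\mathbb E[e\cdot\nabla p(Z)]=\sqrt2\,\mathbb E[Ap(Z)]=\mathbb E[r(Z)\cdot\nabla p(Z)].$$
Since $r$ is an $L^2$ limit of gradients of polynomials, (b) follows.

For (c), put $h=e-r(Z)$ and $\widetilde{\mathbf U}=(\mathbf U_1,\xi+\chi(\xi)h,\mathbf U_2)$. The vector $h$ is independent of $\xi$, and $|h|\le CK$. For fixed $h$ and $t\in[0,1]$, the map $x\mapsto x+t\chi(x)h$ is a diffeomorphism equal to the identity outside a fixed compact set. It sends $\mu_0$ to $(1+O(K))\mu_0$ and $\chi\mu_0$ to $(\chi+O(K))\mu_0$, with uniform errors. In particular, the law of $\widetilde{\mathbf U}$ has density at least $\frac12$ with respect to that of $\mathbf U$.

Call a random vector $\mathbf v$ *small* if $\|\mathbf v\|_*\le CK$ and $|\mathsf s(\mathbf v)|\le CK^2$. For linear functionals of $F\in C_c^\infty$, write $\equiv$ for equality up to a term $\mathbb E[\mathbf v\cdot\nabla F(\mathbf U)]$, where $\mathbf v$ is small and does not depend on $F$. Differentiating in $t$ and changing variables as above, we obtain
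$$\mathbb EF(\widetilde{\mathbf U})-\mathbb EF(\mathbf U)=\mathbb E\big[(\chi(\xi)h+O(K^2))\cdot\nabla_\xi F\big]\equiv\mathbb E[\chi(\xi)h\cdot\nabla_\xi F].$$
Here and below, $F$ and its derivatives are evaluated at $\mathbf U$.

Let $\partial_iF\in\mathbb R^d$ be the average of the $m$ partial gradients in block $i$. Spreading a vector of size $O(K)$ from the middle coordinate uniformly over a block does not change its sum, and is a small modification. Hence
$$\mathbb E[\chi(\xi)h\cdot\nabla_\xi F]\equiv\mathbb E\Big[\chi(\xi)\Big(\chi(Z_2)e_1\cdot\partial_2F+\chi(Z_1)e_2\cdot\partial_1F-\tfrac12r(Z)\cdot(\partial_1F+\partial_2F)\Big)\Big].$$
Integrate by parts in $Z_2$ in the first term, using that $e_1$ is independent of $\mathbf U_2$. Treat the second term symmetrically, and use (7) in $Z$ for the third. The right side becomes
$$m^{-1/2}\,\mathbb E\big[\chi(\xi)(A-a(Z))F\big].\tag{8}$$

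Decompose $(\mathbf U_1,\mathbf U_2)$ into $Z$ and its orthogonal projection $\mathbf b$ onto the subspace of vectors with sum zero. For fixed $Z$ and $\xi$, apply (7) in the variable $\mathbf b$ to $\mathbb E[A\mid Z,\mathbf b]$. This writes (8) as $\mathbb E[\mathbf v\cdot\nabla F]$, where $\mathsf s(\mathbf v)=0$ and $\mathbf v$ has Euclidean norm at most $CK/\sqrt m$. By Cauchy–Schwarz, $\mathbf v$ is small.

We have shown that $\mathbb EF(\widetilde{\mathbf U})-\mathbb EF(\mathbf U)\equiv0$. The smallness conditions define a compact convex set, so they survive conditioning on $\mathbf U$. Lemma 5 now gives a standard Gaussian $\mathbf U'$ with $\widetilde{\mathbf U}-\mathbf U'$ small. This proves (c). ∎

### 3.3. The induction

We shall choose a small $\eta\in(0,1)$, and then a small $K<\eta$. Put
$$\lambda=K^{-1}\log(1/\alpha),\qquad M(R)=\|e^{\lambda|R|}-1\|_2.$$

**Rescaling.** Group the letters into blocks of length $L$ and divide $Q$ by $\sqrt L$. For $L$ large enough, the new functional has defect at most $K^2$ and satisfies
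$$|\operatorname{Cov}Q_m-m\,\mathrm{Id}|\le K^2,\qquad|\mathbb EQ_m^{\otimes3}|\le K^2m,\tag{9}$$
by (2) and Lemma 4. We can also couple $Q_1$ with a standard Gaussian $\xi$ so that
$$Q_1=\xi+R_0,\qquad M(R_0)\le K^2.\tag{10}$$

To justify (10), consider the functional before rescaling. By (1) and (2), the difference between $Q_{mn}$ and the sum of its $n$ i.i.d. block values has second moment at most $ndD^2$. Letting first $n$ and then $m$ tend to infinity shows that $Q_L/\sqrt L$ converges in law to $\mu_0$. Also, $(Q_n)$ is a martingale with $|Q_n-Q_{n-1}|\le|Q(\{n\})|+D$, and this bound is independent of the past. Thus $\log\mathbb Ee^{t\cdot Q_L}=O(L|t|^2)$ for small $t$. Skorokhod representation and uniform integrability give (10).

**Claim.** *For each $m=2^k-1$, the letters $\omega_1,\dots,\omega_m$ can be coupled with a standard Gaussian $(U_1,\dots,U_m)$ so that $\Delta_j=Q_j-\sum_{i\le j}U_i$ satisfies*
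$$M(\Delta_m)\le\eta,\qquad\max_{j\le m}\mathbb Ee^{\lambda|\Delta_j|}\le C_0^k.$$

For $k=1$ this follows from (10). Suppose that it holds for $m$. Take two independent copies of the coupling, with Gaussian vectors $\mathbf U_i$ and endpoint errors $R_i$. Between them, place an independent letter coupled as in (10). Apply Lemma 6 with $e_i=R_i\min(1,K/|R_i|)$, and use $\mathbf U'$ for the word of length $2m+1$. Its endpoint error is
$$R'=c_1+c_2+R_0+\chi(\xi)r(Z)+O(K^2),\tag{11}$$
where $c_1=R_1-\chi(\xi)\chi(Z_2)e_1$ and $c_2=R_2-\chi(\xi)\chi(Z_1)e_2$.

*The unabsorbed errors.* We always have $|c_1|\le|R_1|$. The event $\{\chi(\xi)\chi(Z_2)=1\}$ is independent of $R_1$ and has probability at least $1-\alpha^2$. On it, $|c_1|=(|R_1|-K)_+$, so $e^{\lambda|c_1|}-1\le\alpha(e^{\lambda|R_1|}-1)$. Therefore $M(c_i)\le2\alpha\eta$.

Expand the product of the three exponentials, and bound the cross terms using $|c_i|\le|R_i|$ and the independence of $R_0,R_1,R_2$. This gives
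$$M(c_1+c_2+R_0)\le4\alpha\eta+\eta^2+4K^2.\tag{12}$$
The same estimate for $c_i$ without the factor $\chi(\xi)$ gives
$$\lambda\|R_1+R_2-e\|_2\le4\alpha\eta.\tag{13}$$

*The residual $r$.* Let $p=\sum p_j$ be the Hermite expansion of a polynomial with $\|\nabla p(Z)\|_2\le1$. The fields $\nabla p_j$ are mutually orthogonal and have Hermite degree $j-1$. Integrating out the other block gives
$$\mathbb E[(R_1+R_2)\cdot\nabla p(Z)]=\sum_{j\ge1}2^{(3-j)/2}\,\mathbb E[R_1\cdot\nabla p_j(Z_1)].$$
The terms with $j\ge4$ contribute at most $2^{-1/2}\|R_1\|_2\le2^{-1/2}\eta/\lambda$.

Let $1\le j\le3$. We have $Q_m/\sqrt m=Z_1+R_1/\sqrt m$, and $M(R_1)\le1$ implies $\|R_1\|_4\le CK$. By Taylor's formula,
$$\mathbb Ep_j(Q_m/\sqrt m)-\mathbb Ep_j(Z_1)=m^{-1/2}\,\mathbb E[R_1\cdot\nabla p_j(Z_1)]+O(K^2/m).$$
By (9), the left side is $O(K^2/\sqrt m)$. So these three terms contribute $O(K^2)$.

Combine this with (13) and Lemma 6(b). Also use Lemma 6(a) and $\|e_i\|_3\le K^{1/3}\|R_i\|_2^{2/3}$. We obtain
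$$\lambda\|r(Z)\|_2\le(2^{-1/2}+4\alpha)\eta+CK,\qquad\lambda\|r\|_\infty\le C\eta^{2/3}.\tag{14}$$

*Closing the induction.* For bounded $y$, we have $M(x+y)\le e^{\lambda\|y\|_\infty}(M(x)+\lambda\|y\|_2)$. Thus (11), (12) and (14) give
$$M(R')\le e^{C(\eta^{2/3}+K)}\big((2^{-1/2}+8\alpha)\eta+\eta^2+CK\big).$$
Since $2^{-1/2}+8\alpha<0.8$, this is at most $\eta$ when first $\eta$ and then $K$ are small enough. The choice does not depend on $m$.

By Lemma 6(c), for $j\le m$ the new $\Delta_j$ differs from the old one by $O(K)$. For $j>m$ it equals $R_1+R_0+\Delta^{(2)}_{j-m-1}+O(K)$, where $\Delta^{(2)}$ belongs to the second copy. These three terms are independent. So the maximal exponential moment grows by at most a constant factor, which proves the claim.

### 3.4. Conclusion

The claim gives $\mathbb E\exp(\lambda\max_{j\le m}|\Delta_j|)\le(2C_0)^k$. Use independent couplings on consecutive blocks of lengths $2^{2^i}-1$. By Borel–Cantelli, the maximal error within block $i$ is a.s. $O(2^i)$. For $n$ in block $i$, the accumulated error, including the defects, is therefore $O(2^i)=O(\log n)$.

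Fill in the Gaussian walk with Brownian bridges and undo the rescaling. Between consecutive multiples of $L$, both processes fluctuate by $O(\log n)$ a.s., by exponential moments and Borel–Cantelli. This proves Theorem 2. ∎

## 4. Distances on Floyd groups

Let $G$ be a Floyd group. By Karlsson [Ka], $G$ is non-amenable and acts minimally on $\partial G$. Hence a subgroup of finite index is non-amenable and fixes no point of $\partial G$.

Call $\Phi:G\to\mathbb R$ *admissible* if, for every $\varepsilon>0$,
$$\sup\{|\Phi(gh)-\Phi(g)-\Phi(h)|:\ d_F(g^{-1},h)\ge\varepsilon\}<\infty.$$
Since the generators are isolated points for $d_F$, this implies
$$|\Phi(ugv)-\Phi(g)|\le C(|u|+|v|).\tag{15}$$

**Lemma 7.** *Every word length is admissible. In the setting of Theorem 1, so are $g\mapsto d_Y(o,go)$ and $g\mapsto d_Y^*(o,go)$. Each of these functions is at least $c|g|-C$.*

For metrics this is essentially Karlsson's lemma [Ka]. For $d_Y^*$ it is an Ancona inequality; compare [GGPY] and [BS].

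*Proof.* Write $\bar\gamma$ for the image in $G$ of $\gamma\in\Gamma$. Choose a finite symmetric generating set of $\Gamma$ whose image consists of the fixed generators of $G$ and possibly $1$. The orbit map $\gamma\mapsto\gamma\tilde o$ is a quasi-isometric embedding with quasiconvex image. So $d_Y(o,go)$ is comparable to $|g|$, and minimizing geodesics between points of $Go$ are uniformly shadowed by quasigeodesic edge paths in $G$. The same holds for geodesics of any word metric.

Such a path has at most $C(j+1)$ vertices of word length $j$. If it avoids the ball of radius $R$ about $1$, its Floyd length is at most $C\sum_{j\ge R}(j+1)\vartheta^j$. Hence, when $d_F(g^{-1},h)\ge\varepsilon$, the path from $g^{-1}$ to $h$ passes within $R(\varepsilon)$ of $1$. This proves the assertions about metrics.

We turn to $d_Y^*$. A subgroup of a convex-cocompact group has full critical exponent only if it is co-amenable [CDST]. Thus $\delta_N<\delta_\Gamma$. For $t>\delta_N$, put
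$$p(\gamma)=e^{-td_X(\tilde o,\gamma\tilde o)},\qquad P(g)=P_t(g)=\sum_{\bar\gamma=g}p(\gamma).$$
We always have $p(\gamma_1\gamma_2)\ge p(\gamma_1)p(\gamma_2)$. By the Morse lemma, the reverse inequality holds up to a constant if $\gamma_1$ lies on a word geodesic from $1$ to $\gamma_1\gamma_2$. The first inequality, and comparison with an exponent in $(\delta_N,t)$, give
$$P(ugv)\le e^{C(|u|+|v|)}P(g),\qquad\sum_{\bar\gamma=g,\ |\gamma|\ge n}p(\gamma)\le Ce^{C|g|-cn}.\tag{16}$$
Fix a word geodesic from $1$ to each element of $\Gamma$.

*Upper bound.* Suppose that $d_F(g^{-1},h)\ge\varepsilon$ and $\bar\gamma=gh$. Project the geodesic of $\gamma$ to $G$ and translate it by $g^{-1}$. The resulting path has Floyd length at least $\varepsilon$. So for some $j$ it visits the sphere of radius $j$ at least $c_\varepsilon\vartheta^{-j/2}$ times. Cut the path at the first and last of these visits, and sum over the two cut points. By (16),
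$$P(gh)\le C\sum_{j\ge0}\exp\big(Cj-c\,c_\varepsilon\vartheta^{-j/2}\big)P(g)P(h)\le C_\varepsilon P(g)P(h).$$

*Lower bound.* We show that $P(g)P(h)\le CP(gh)$ for all $g,h$. The hyperbolic group $\Gamma$ is torsion-free, so $N$ is infinite. Being normal, $N$ contains three independent loxodromic elements. Let $E\subset N$ consist of one high power of each.

For any $\gamma_1,\gamma_2\in\Gamma$, at most one element of $E$ has large cancellation with $\gamma_1$ on its left, and at most one with $\gamma_2$ on its right. So we can choose $f\in E$ such that the geodesic from $1$ to $\gamma_1f\gamma_2$ passes boundedly close to $\gamma_1$. Suppose two pairs give the same product, $\gamma_1f\gamma_2=\gamma_1'f'\gamma_2'$, with $|\gamma_1|\le|\gamma_1'|$. By thinness of triangles, $\gamma_1$ is then within a fixed distance $R$ of the geodesic of $\gamma_1'$.

Call a preimage $\gamma_1$ of $g$ *bad* if its projected geodesic is within $R$ of $g$ at some time at least $n$ steps before its end. By (16), the bad preimages have total weight at most $C_Re^{-cn}P(g)$. Fix $n$ so that this is at most $P(g)/2$.

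Consider pairs with $\bar\gamma_1=g$, $\bar\gamma_2=h$ and $\gamma_1$ not bad. If two such pairs give the same product, their first entries are within $n+R$ of each other. So the map $(\gamma_1,\gamma_2)\mapsto\gamma_1f\gamma_2$ has bounded multiplicity. Its values project to $gh$, and $p(\gamma_1f\gamma_2)\ge c\,p(\gamma_1)p(\gamma_2)$. The lower bound follows.

Thus $d_Y^*(o,go)=-\log P_{\delta_\Gamma}(g)$ is admissible. Finally, for $\delta_N<t<\delta_\Gamma$ we have $P_t(g)^2=P_t(g)P_t(g^{-1})\le CP_t(1)$. Hence $P_{\delta_\Gamma}(g)\le Ce^{-(\delta_\Gamma-t)d_Y(o,go)}$. ∎

## 5. Renewal and time change

### 5.1. Independent loops

Let $\nu$ be a Hölder equilibrium state on an irreducible subshift of finite type. Fix a symbol $\mathsf a$, and let $\nu_{\mathsf a}$ be the law of $(x_i)_{i\ge0}$ given $x_0=\mathsf a$. A *loop* is a word $w$ beginning with $\mathsf a$ such that $w\mathsf a$ is allowed. We write $\|w\|$ for the number of symbols in $w$.

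The next lemma is a version of regeneration results of Lalley [La] and Korepanov [Ko].

**Lemma 8.** *A sequence with law $\nu_{\mathsf a}$ can be realized as a concatenation of i.i.d. loops $w_1,w_2,\dots$, such that $\|w_1\|$ has an exponential moment and every loop has positive probability.*

*Proof.* Call a loop *prime* if it contains $\mathsf a$ only once. Use the metric $\kappa^{\min\{i:\,y_i\ne y_i'\}}$, with $\kappa<1$ close to $1$. By bounded distortion, the maps $y\mapsto ly$, for prime $l$, have Jacobians $J_l$ with respect to $\nu_{\mathsf a}$ that satisfy $\operatorname{Lip}(\log J_l)\le C_1$.

Choose $b$ with $b':=\kappa b+C_1<b$. Let $\mathcal C$ be the set of probability densities $f$ with $\operatorname{Lip}(\log f)\le b$. These densities lie between $e^{-b}$ and $e^b$.

Suppose a sequence has density $f\in\mathcal C$. Given its first prime loop $l$, the remainder has density $f'(y)\propto f(ly)J_l(y)$, so $\operatorname{Lip}(\log f')\le b'$. For a fixed small $\varepsilon>0$, write $f'=\varepsilon+(1-\varepsilon)f''$. Then $\operatorname{Lip}(\log f'')\le b'/(1-\varepsilon e^b)\le b$, so $f''\in\mathcal C$.

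Start with $f=1$, and toss an independent $\varepsilon$-coin after each prime loop. Continue with density $1$ on heads and with $f''$ on tails. The resulting sequence has law $\nu_{\mathsf a}$, and cutting it at the heads gives i.i.d. loops. Each consists of a geometric number of prime loops. The conditional probabilities of these prime loops are within a factor $e^b$ of their probabilities under $\nu_{\mathsf a}$. Since the return time to $\mathsf a$ has an exponential tail, both assertions follow. ∎

### 5.2. Aligned blocks

Consider a finite alphabet and a homomorphism $w\mapsto\bar w$ from words to a Floyd group $G$. Let $w_1,w_2,\dots$ be i.i.d. nonempty words such that $\|w_1\|$ has an exponential moment. Assume that the possible values of $\bar w_1$ generate a subgroup of finite index.

**Proposition 9.** *The sequence $(w_i)$ can a.s. be cut into independent finite blocks $W_0,W_1,\dots$ with the following properties.*

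- *$W_1,W_2,\dots$ are i.i.d., and $\|W_1\|$ has an exponential moment.*
- *$|\overline{W_1\cdots W_n}|\ge cn$ for all $n$.*
- *For each admissible $\Phi$, the function $W\mapsto\Phi(\overline W)$ is almost additive on concatenations of possible values of $W_1$.*

We use the familiar method of regeneration in cones; see [HMM] for surface groups.

*Proof.* **Linear progress.** A random walk whose support generates a non-amenable group has $\ell^2$ spectral radius less than one [DG]. Balls grow at most exponentially. So there are $c_1,C_1>0$ such that, for any $c_2>0$, outside an event of probability exponentially small in $k$,
$$|\overline{w_1\cdots w_k}|\ge c_1k,\qquad\|w_{k+1}\|\le c_2k,\qquad\|w_1\cdots w_{k+1}\|\le C_1k.$$
Take $c_2$ small. Then for some $c_0>0$, the function $h(v)=|\bar v|-c_0\|v\|$ satisfies
$$\mathbb P\big(h(v)<c_0\|v\|\text{ for some prefix }v\text{ of }w_1w_2\cdots\text{ with }\|v\|\ge n\big)\le Ce^{-cn}.\tag{17}$$

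Appending a symbol to $v$ moves $\bar v$ by at most $C\vartheta^{|\bar v|}$ in $d_F$. Thus, if $h\ge L$ on a prefix $v$ and on all longer prefixes, their images lie within $C_2\vartheta^L$ of $\bar v$. In particular, the images of the prefixes converge a.s. to a point of $\partial G$.

**The success event.** Choose $\zeta$ in the support of the law of this limit. Choose a possible value $u$ of $w_1$ with $\bar u\zeta\ne\zeta$. Take $\varepsilon>0$ so that the open ball $O$ of radius $4\varepsilon$ about $\zeta$ is disjoint from $\bar uO$. Let $D$ be the admissibility constant of $|\cdot|$ for $\varepsilon$. Fix $L\ge D$ with
$$C_2\vartheta^L\le\varepsilon,\qquad\vartheta^{L-D}/(1-\vartheta)\le\varepsilon.$$

By (17) and countability, there is a tuple $s=(s_1,\dots,s_q)$ with $d_F(\bar s,\zeta)\le\varepsilon$ for which the event
$$\mathcal S=\big\{(w_1,\dots,w_q)=s,\text{ and }h(v)\ge L\text{ for every prefix }v\text{ with }\|v\|\ge\|s\|\big\}$$
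has positive probability. On $\mathcal S$, all these prefixes satisfy $d_F(\bar v,\zeta)\le2\varepsilon$. Let $\mathcal S_n$ be the same event for the shifted sequence $(w_{n+i})_{i\ge1}$.

**Trials.** Call $n\ge q$ *ready* if $(\overline{w_1\cdots w_n})^{-1}\notin O$. If $n\ge q$ is not ready and $w_{n+1}=u$, then $n+1$ is ready.

At the first ready index $n$, test the event $\mathcal S_n$. A failure is detected at a finite stopping time. In that case, wait for the next ready index and try again. Let $\tau$ be the starting index of the first successful trial.

Each trial succeeds with probability $\mathbb P(\mathcal S)$. The waiting times have uniformly exponential tails, and by (17) so do the durations of failed trials. Hence $\tau$ and $\|w_1\cdots w_\tau\|$ have exponential moments. Moreover, $\{\tau=n\}=E_n\cap\mathcal S_n$ with $E_n\in\sigma(w_1,\dots,w_n)$. So the sequence after $\tau$ is independent of $W_0=(w_1,\dots,w_\tau)$ and has law $\mathbb P_*=\mathbb P(\,\cdot\mid\mathcal S)$.

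**Iteration.** On $\{\tau=n\}$, put $w=w_1\cdots w_n$. Let $v$ be a prefix of the remaining sequence with $\|v\|\ge\|s\|$. Then $d_F(\bar w^{-1},\bar v)\ge2\varepsilon$, so
$$h(wv)\ge h(w)+h(v)-D\ge h(w).$$
Thus, on $\{\tau=n\}$, the conditions defining $\mathcal S$ need only be checked on prefixes of $ws$. It follows that $\mathcal S\cap\{\tau=n\}=E_n'\cap\mathcal S_n$ with $E_n'\in\sigma(w_1,\dots,w_n)$.

Therefore, under $\mathbb P_*$ too, the sequence after $\tau$ is independent of the first block and has law $\mathbb P_*$. Iterating gives i.i.d. blocks $W_1,W_2,\dots$. Their lengths have an exponential moment because $\mathbb P_*\le\mathbb P/\mathbb P(\mathcal S)$. The linear lower bound follows from $h\ge L$.

**Alignment.** Each $W_i$ with $i\geq1$ satisfies $\overline W_i^{\,-1}\notin O$ and $|\overline W_i|\ge L$. We show by induction that
$$d_F\big((\overline{W_1\cdots W_i})^{-1},\zeta\big)\ge3\varepsilon.$$
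This is clear for $i=1$. For $i>1$, put $x=\overline{W_1\cdots W_{i-1}}$ and $y=\overline W_i$. By induction $d_F(x^{-1},y)\ge\varepsilon$, so $|xy|\ge|x|+|y|-D$. The $j$-th vertex of a geodesic from $y^{-1}$ to $y^{-1}x^{-1}$ then has word length at least
$$|xy|-(|x|-j)\ge L-D+j.$$
This geodesic has Floyd length at most $\varepsilon$, which completes the induction.

For $j>i$, the point $\overline{W_{i+1}\cdots W_j}$ is within $2\varepsilon$ of $\zeta$. So admissibility applies at every cut. Every finite sequence of possible blocks has positive probability, and the last assertion follows. ∎

### 5.3. Changing the clock and the measure

**Lemma 10.** *Let $(F,T)$ be an $\mathbb R^d\times[0,\infty)$-valued functional as in Theorem 2, with drift $(t_0\ell,t_0)$, where $t_0>0$. Let $H(s)$ be a process such that, a.s.,*

- *$H(T_n)=F_n+O(1)$;*
- *$H(s')-H(s)=O(\log s)$ whenever $s'-s=O(\log s)$.*

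*Then $H(s)=\ell s+B_s+O(\log s)$ a.s., for a Brownian motion $B$ on an extension. If its covariance is zero, then $F_n-\ell T_n$ is uniformly bounded. The approximation holds with the same drift and covariance under every absolutely continuous change of probability measure.*

*Proof.* Theorem 2 gives a Brownian motion $(B',B'')$ with
$$(F_n-\ell T_n,\ T_n-nt_0)=(B_n',B_n'')+O(\log n).$$
Let $\tau(s)$ be the first time at which $t_0t+B_t''$ reaches $s$. Then $\tau(s)\sim s/t_0$. For $n=\lfloor\tau(s)\rfloor$ we have $T_n=s+O(\log s)$, and hence
$$H(s)=\ell s+B'_{\tau(s)}+O(\log s).$$

By the strong Markov property, $(B'_{\tau(k)})_{k\in\mathbb N}$ has i.i.d. increments. They have an exponential moment because $\tau(1)$ does. By Wald's identities, they are centred and have covariance $\operatorname{Cov}(B_1')/t_0$. A second application of Theorem 2 gives $B$. The statement about zero covariance follows from the last assertion of Theorem 2.

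Now reweight the coupling by a density. The law of $B$ becomes absolutely continuous with respect to its original law. View $B$ as the sequence of its increment paths over unit intervals. By Kolmogorov's zero–one law, the two laws agree on the tail $\sigma$-field. By Goldstein's theorem [Go], two such laws can be coupled so that the sequences eventually coincide. Thus $B$ stays at a.s. bounded distance from a true Brownian motion. ∎

## 6. Proofs of Theorem 1 and Corollary 3

### Coding

By [CLT], the geodesic flow on $\mathcal G_\Gamma/\Gamma$ is a Hölder factor of a suspension over an irreducible subshift of finite type $(\Sigma,\theta)$, with a Hölder roof function $r>0$. The measure $m$ is the image of the suspension of a Hölder equilibrium state $\nu$.

Since $\Sigma$ is compact and totally disconnected, the coding of the base has a continuous lift $x\mapsto c_x\in\mathcal G_\Gamma$. The relation $c_x(r(x)+\cdot)=\gamma(x)c_{\theta x}$ defines a locally constant map $\gamma:\Sigma\to\Gamma$. After recoding, it depends only on $x_0$. Extend $\gamma$ multiplicatively to words, and let $\bar w$ be the image of $\gamma(w)$ in $G$.

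For $w=x_0\cdots x_{n-1}$, put $r_n(x)=\sum_{i<n}r(\theta^ix)$ and $T(w)=d_X(\tilde o,\gamma(w)\tilde o)$. Then, uniformly,
$$d_X\big(c_x(r_n(x)),\gamma(w)\tilde o\big)=O(1),\qquad T(w)=r_n(x)+O(1).\tag{18}$$
So $T$ is almost additive on concatenations of loops, and $c\|w\|-C\le T(w)\le C\|w\|$.

Because $\Gamma$ is non-elementary, for every $\gamma\in\Gamma$ some geodesic of $\mathcal G_\Gamma$ passes boundedly close to $\tilde o$ and then to $\gamma\tilde o$. Indeed, fix two distinct limit points $\zeta_1,\zeta_2$. For suitable $i,j$ the Gromov products $(\gamma\tilde o\cdot\zeta_i)_{\tilde o}$ and $(\gamma^{-1}\tilde o\cdot\zeta_j)_{\tilde o}$ are bounded, and for long $\gamma$ the geodesic from $\zeta_i$ to $\gamma\zeta_j$ works.

Code this geodesic segment, and extend its word to a loop by adding boundedly many symbols at each end. We obtain a finite set $E\subset\Gamma$ with
$$\Gamma=E\cdot\{\gamma(w):w\text{ a loop}\}\cdot E.\tag{19}$$
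Let $G_0$ be the subgroup of $G$ generated by the images of loops. By (19), finitely many cosets of conjugates of $G_0$ cover $G$. By B. H. Neumann's covering lemma, $G_0$ has finite index.

### The approximation

Let $\Phi(g)=\mathsf d(o,go)$, which is admissible by Lemma 7. Apply Lemma 8, and then Proposition 9, to a sequence $y$ with law $\nu_{\mathsf a}$. The functional
$$(F_n,T_n)=\big(\Phi(\overline{W_1\cdots W_n}),\ T(W_1\cdots W_n)\big)$$
satisfies the hypotheses of Theorem 2. Both coordinates have positive drift, so the ratio $\ell$ of the drifts is positive.

Complete $y$ to $x\in\Sigma$ by a fixed past. Let $H_y(s)$ be the $\mathsf d$-distance from $o$ to the projection of $c_x(s)$ to $Y$. Both $d_Y$ and $d_Y^*$ are Lipschitz in each variable, so $H_y$ is Lipschitz. By (15) and (18), $H_y(T_n)=F_n+O(1)$, with a constant depending on $W_0$. Lemma 10 gives
$$H_y(s)=\ell s+\sigma B_s+O(\log s)$$
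under every law absolutely continuous with respect to $\nu_{\mathsf a}$.

Now code the random geodesic $v$, and shift its code to the first visit to $\mathsf a$. Up to a random deck transformation and a finite time shift, $v$ is the projection of $c_x$, where the future $y$ of $x$ has a law absolutely continuous with respect to $\nu_{\mathsf a}$. By (15) and (18), $\mathsf d(o,v(s))-H_y(s)$ is a.s. bounded for $s\ge0$. This proves the approximation.

### Positivity of the variance

Suppose that $\sigma=0$. Then $F_j-\ell T_j$ is uniformly bounded, by Lemma 10. For the i.i.d. loops of Lemma 8, put
$$J_n=\Phi(\overline{w_1\cdots w_n})-\ell\,T(w_1\cdots w_n).$$
If $W_{j(n)}$ is the block containing $w_n$, then $|J_n|\le C(1+\|W_0\|+\|W_{j(n)}\|)$. Summing over the possible starting indices of this block gives
$$\mathbb P\big(j(n)\ge1,\ \|W_{j(n)}\|>t\big)\le\mathbb E\big[\|W_1\|;\ \|W_1\|>t\big].$$
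Hence the sequence $(J_n)$ is tight.

On the other hand, $N$ is infinite. By (19), infinitely many loops therefore have the same image in $G$. Choose two of them, $z$ and $z'$, with $T(z')\ge T(z)+4D+1$, where $D$ is the defect of $T$. Replacing one loop $w_i=z$ by $z'$ leaves the product in $G$ unchanged and lowers $J_n$ by at least $\ell$.

Condition on the set of indices $i\le n$ with $w_i\in\{z,z'\}$, and on all the other loops. If there are $k$ such indices, what remains is $k$ i.i.d. non-degenerate Bernoulli choices. The choices for which $J_n$ lies in a given interval of length $\ell/2$ form an antichain. By the Lubell–Yamamoto–Meshalkin inequality, their probability is at most the largest binomial probability, which is $O(k^{-1/2})$. Since $k\to\infty$ a.s., this contradicts tightness. Thus $\sigma>0$.

### Optimality

This is the Erdős–Rényi argument. Fix $b>0$, and put $s_1=2$ and $s_{k+1}=s_k+b\log s_k$. For any standard Brownian motion, the events
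$$B_{s_{k+1}}-B_{s_k}\ge\sqrt b\,\log s_k$$
are independent and have probabilities $s_k^{-1/2+o(1)}$. Since $s_k=O(k\log k)$, infinitely many of them occur a.s.

The function $s\mapsto\mathsf d(o,v(s))-\ell s$ is $C$-Lipschitz. Hence, in every coupling,
$$2\limsup_{s\to\infty}\frac{|\mathsf d(o,v(s))-\ell s-\sigma B_s|}{\log s}\ge\sigma\sqrt b-Cb.$$
The right side is positive for small $b$. This completes the proof of Theorem 1. ∎

### Proof of Corollary 3

In parts 1 and 2, shift to the first visit to $\mathsf a$ as above, and take $T(w)=\|w\|$.

For part 1, let $F(w)$ be the Birkhoff sum of length $\|w\|$ at a fixed point of the cylinder $[w]$. By Hölder continuity, $F$ is almost additive and uniformly close to the Birkhoff sum at every point of $[w]$. Apply Lemmas 8 and 10.

For part 2, transitivity implies that every element of $G$ is the image of a loop. The proof of Theorem 1 applies with $\Phi$ equal to the word length. Two powers of a loop with trivial image serve as $z$ and $z'$.

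For part 3, write each step as a shortest nonempty word in the generators and the identity. Apply Proposition 9 and Lemma 10, with $T$ counting steps. By the exponential moment and Borel–Cantelli, any $O(\log n)$ consecutive steps near time $n$ have total length $O(\log n)$ a.s. This verifies the remaining hypothesis of Lemma 10. ∎
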